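\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the inhomogeneous $T$--$Q$ relation\\
for the $\tau_2$-model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xu, Cao, Cui, Yang, Shi and Wang expressed the eigenvalues of the periodic
$\tau_2$ transfer matrix through an inhomogeneous $T$--$Q$ relation. We give a
short proof of their result, including the completeness that they tested
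numerically. Cramer's rule reduces the $T$--$Q$ relation to the truncation
identity. That identity is derived from the $q$-binomial theorem and
Liouville's theorem, and a degree count shows that all its solutions are
eigenvalues. Fusion, $Q$-operators and separation of variables are not used.
\end{abstract}

\section{Introduction}

The $\tau_2$-model \cite{BS} is the spin chain built on the cyclic
representations of the six-vertex Yang--Baxter algebra, and it is the usual
starting point for solving the chiral Potts model. For generic parameters it
has no reference state. Its eigenvalues have therefore been studied through a
functional relation, the truncation identity \cite{BS,BBP,Bax}, whose scalar
term is given by Tarasov's average values \cite{Tar}. Xu, Cao, Cui, Yang, Shi
and Wang \cite{Xu} found that this relation is solved by an inhomogeneous
$T$--$Q$ relation with a polynomial $Q$. They quote the fusion hierarchy and its
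truncation, and verify their formula by evaluating fused determinants at the
zeros of the inhomogeneous term. They record as a belief that solutions of the
functional relation are eigenvalues, and they test completeness on two and
three sites.

The link between the functional relation and the spectrum is supplied, for
almost all parameters, by separation of variables \cite{GIPS,GN}. This requires
the construction of an eigenbasis for an off-diagonal entry of the monodromy
matrix. The same method gives an inhomogeneous $T$--$Q$ relation for open chains
\cite{MNP}. The work closest to ours is that of Li, Liu and Batchelor
\cite{LLB} on the periodic Baxter--Fendley clock chain, a special case of the
model. Starting from fusion, they count the solutions of the functional relation
by B\'ezout's theorem, recover the full energy spectrum, and construct $Q$ from
the adjugate of a cyclic matrix.

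Here we prove the result of \cite{Xu} for the general periodic chain. The only
property of the model that we quote is the commutativity of the transfer
matrices. The fused transfer matrices and their truncation are replaced by a
$q$-binomial identity and Liouville's theorem, separation of variables by a
count, and the evaluation of fused determinants by Cramer's rule.

Several ingredients are borrowed. The B\'ezout count and the adjugate formula
for $Q$ are as in \cite{LLB}, and cyclic determinants and their cofactors were
used earlier in \cite{Bax,GIPS,Nic}. Multiplying the monodromy matrix by a shift
operator to get commuting linear forms is the Manin-matrix point of view
\cite{CT,CF}. Lemma~\ref{lem} is a version of Tarasov's averaging formula
\cite{Tar}; see \cite{IKTY} for related Frobenius identities. To our knowledge,
the new steps are the derivation of the truncation identity from this lemma, the
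use of Cramer's rule in the converse direction, and the exclusion of singular
Bethe roots.

Section~2 fixes the model, and Section~3 derives the two operator identities
that we need. Section~4 characterizes the eigenvalues and states the $T$--$Q$
theorem, and Section~5 concludes. The theorem and its degenerate case are proved
in Appendices A and B.

\section{Transfer matrix}

Let $p\ge3$ be odd, $\eta=2\pi i/p$ and $q=e^{-\eta}$. On $\Cb^p$ put
$X|m\rangle=q^m|m\rangle$ and $Z|m\rangle=|m+1\rangle$ for $m\in\Zb_p$, so that
$XZ=qZX$ and $X^p=Z^p=1$. Let $X_n,Z_n$ be their copies at site $n$ of
$\cH=(\Cb^p)^{\otimes N}$. The $L$-operator is
\begin{equation}\label{L}
L_n(u)=\begin{pmatrix}A_n(u)&B_n\\ C_n&D_n(u)\end{pmatrix}
=\begin{pmatrix}
e^ud_n^+X_n+e^{-u}d_n^-X_n^{-1}&(g_n^+X_n^{-1}+g_n^-X_n)Z_n\\[3pt]
(h_n^+X_n^{-1}+h_n^-X_n)Z_n^{-1}&e^uf_n^+X_n^{-1}+e^{-u}f_n^-X_n
\end{pmatrix},
\end{equation}
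with complex parameters satisfying
\begin{equation}\label{con}
g_n^-h_n^-=f_n^-d_n^+,\qquad g_n^+h_n^+=f_n^+d_n^- .
\end{equation}
The parameter space $\cP$ is a product of $2N$ irreducible quadrics, so it is
irreducible. The monodromy and transfer matrices are
\[
T(u)=L_N(u)\cdots L_1(u)=\begin{pmatrix}A(u)&B(u)\\ C(u)&D(u)\end{pmatrix},
\qquad t(u)=A(u)+D(u).
\]
By \cite{BS}, $[t(u),t(v)]=0$ for all $u,v$. An \emph{eigenvalue} is a function
$\Lambda$ such that, for some vector $\Psi\ne0$, $t(u)\Psi=\Lambda(u)\Psi$ for
all $u$. We write $D^\pm=\prod_nd_n^\pm$ and $F^\pm=\prod_nf_n^\pm$. The
$T$--$Q$ relation is defined only when $D^+F^+\ne0$, and we assume this unless
stated otherwise.

\section{Properties of the transfer matrix}

\subsection{Asymptotic behavior and quantum determinant}

Let $E_n$ be the span of $e^{nu},e^{(n-2)u},\dots,e^{-nu}$. For $G\in E_n$ we
call the coefficients $G_\pm$ of $e^{\pm nu}$ the \emph{outer coefficients}.
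Both are nonzero exactly when $G$ is a nonzero multiple of a product
$\prod_{j=1}^n\sinh(u-\lambda_j)$.

Each term of $t(u)$ contains as many factors $B_n$ as factors $C_n$. Hence
$t(u)$ commutes with $\cQ=\prod_nX_n$, and its matrix entries lie in $E_N$, with
$t_\pm=D^\pm\cQ^{\pm1}+F^\pm\cQ^{\mp1}$. The sector $\cH^{(k)}$ on which
$\cQ=q^k$ has dimension $p^{N-1}$. The eigenvalues in this sector lie in the
$(N-1)$-dimensional affine space
\[
\cW_k=\{\Lambda\in E_N:\ \Lambda_\pm=q^{\pm k}D^\pm+q^{\mp k}F^\pm\}.
\]

The relation $XZ=qZX$ gives
\begin{gather*}
D_n(u)B_n=B_nD_n(u+\eta),\qquad A_n(u)C_n=C_nA_n(u+\eta),\\
D_n(u)A_n(u+\eta)-B_nC_n=A_n(u)D_n(u+\eta)-C_nB_n=\delta_n(u+\eta),
\end{gather*}
where the terms in $X_n^{\pm2}$ have cancelled by \eqref{con}, and
\[
\delta_n(u)=q\,d_n^+f_n^+e^{2u}+q^{-1}d_n^-f_n^-e^{-2u}
-q\,g_n^-h_n^+-q^{-1}g_n^+h_n^- .
\]
These four relations say that $L_n^\#(u)L_n(u+\eta)=\delta_n(u+\eta)$, where
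$\#$ swaps the diagonal entries and negates the other two. Different sites
commute, so $T^\#=L_1^\#\cdots L_N^\#$. We obtain the usual quantum determinant
relation
\begin{equation}\label{qdet}
\begin{pmatrix}D(u)&-B(u)\\-C(u)&A(u)\end{pmatrix}T(u+\eta)=\delta(u+\eta),
\qquad \delta=\prod_n\delta_n .
\end{equation}
Choose $\kappa$ with $\kappa^2=D^+F^+$, and put
$\alpha_n=g_n^-h_n^+/(d_n^+f_n^+)$ and $\beta_n=g_n^+h_n^-/(d_n^+f_n^+)$. Then
$\delta(u)=a(u)d(u-\eta)$ with
\[
a(u)=\kappa e^{N\eta/2}\prod_n(e^u-\alpha_ne^{-u}),\qquad
d(u)=\kappa e^{-N\eta/2}\prod_n(e^u-\beta_ne^{-u}).
\]

\subsection{Average values}

For a scalar function $G$ put $\bar G(u)=\prod_{m=0}^{p-1}G(u+m\eta)$. Define
the numerical matrices
\[
\cL_n(u)=\begin{pmatrix}
e^{pu}(d_n^+)^p+e^{-pu}(d_n^-)^p&(g_n^+)^p+(g_n^-)^p\\[3pt]
(h_n^+)^p+(h_n^-)^p&e^{pu}(f_n^+)^p+e^{-pu}(f_n^-)^p\end{pmatrix},
\qquad \cT=\cL_N\cdots\cL_1 .
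\]
By \eqref{con},
$\det\cL_n=(d_n^+f_n^+)^p(e^{pu}-\alpha_n^pe^{-pu})(e^{pu}-\beta_n^pe^{-pu})
=\bar\delta_n$. Thus
\begin{equation}\label{det}
\det\cT=\bar\delta .
\end{equation}

The \emph{string} through $u$ is the set $u+\Zb\eta$, taken modulo $2\pi i$. It
has $p$ points. On $\cH$-valued functions $\psi$ on this string, put
\[
(S\psi)(v)=\psi(v+\eta),\qquad (U\psi)(v)=e^v\psi(v).
\]
Then $US=qSU$, $S^p=1$ and $U^p=e^{pu}$. Functions of the spectral parameter,
such as the entries of $T$, act by pointwise multiplication.

\begin{Lemma}\label{lem}
For $x,y\in\Cb$, the operators $x'=(xA+yB)S$ and $y'=(xC+yD)S$ commute. Their
$p$-th powers are scalars, given by
\[
\begin{pmatrix}(x')^p\\ (y')^p\end{pmatrix}
=\cT(u)\begin{pmatrix}x^p\\ y^p\end{pmatrix}.
\]
\end{Lemma}

\begin{proof}
The coefficients of $x^2$ and $y^2$ in $[x',y']$ vanish by the off-diagonal
entries of \eqref{qdet}. The coefficient of $xy$ vanishes because the two
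diagonal entries are equal.

For the powers, start from $(x_0,y_0)=(xS,yS)$ and put
$\binom{x_n}{y_n}=L_n\binom{x_{n-1}}{y_{n-1}}$, so that $(x_N,y_N)=(x',y')$.
The operators $\hat x=x_{n-1}$ and $\hat y=y_{n-1}$ commute, by the first
paragraph applied to $n-1$ sites. They also commute with $X=X_n$ and $Z=Z_n$,
and they satisfy $U\hat x=q\hat xU$ and $U\hat y=q\hat yU$. Write
\begin{align*}
x_n&=d_n^+\,UX\hat x+g_n^-\,XZ\hat y+g_n^+\,X^{-1}Z\hat y
 +d_n^-\,U^{-1}X^{-1}\hat x,\\
y_n&=f_n^+\,UX^{-1}\hat y+h_n^+\,X^{-1}Z^{-1}\hat x+h_n^-\,XZ^{-1}\hat x
 +f_n^-\,U^{-1}X\hat y .
\end{align*}
In each line, a term $V$ and any later term $W$ satisfy $VW=q^2WV$. Since $q^2$
is a primitive $p$-th root of unity, the $q$-binomial theorem shows that the
$p$-th power of the sum is the sum of the $p$-th powers. Reordering the factors
in the $p$-th power of one term costs a power of $q^{p(p-1)/2}=1$. Hence
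$\binom{x_n^p}{y_n^p}=\cL_n(u)\binom{\hat x^p}{\hat y^p}$, and the lemma
follows by induction.
\end{proof}

\section{Eigenvalues of the transfer matrix}

\subsection{Functional relation for the eigenvalues}

Let $\Lambda,b,b'$ be $2\pi i$-periodic scalar functions with
$b(u)b'(u-\eta)=\delta(u)$. On scalar functions on the string through $u$, the
operator $\Lambda-bS^{-1}-b'S$ is a cyclic tridiagonal $p\times p$ matrix. The
permutations that contribute to its determinant are the two rotations by one
step and the products of disjoint transpositions of neighbors. Therefore
\begin{equation}\label{cyc}
\det(\Lambda-bS^{-1}-b'S)=\Phi_\Lambda(u)-\bar b(u)-\bar b'(u),
\end{equation}
where
\begin{equation}\label{Phi}
\Phi_\Lambda(u)=\sum_I\ \prod_{m\in I}\bigl(-\delta(u+m\eta)\bigr)
\prod_{m\notin I\cup(I-1)}\Lambda(u+m\eta)
\end{equation}
and $I$ runs over the subsets of $\Zb_p$ with no two consecutive elements.

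For $\Lambda\in\cW_k$, both $\Phi_\Lambda$ and $\tr\cT$ are $\eta$-periodic
elements of $E_{pN}$. They have the same outer coefficients:
\begin{equation}\label{outer}
(\Phi_\Lambda)_\pm=(D^\pm)^p+(F^\pm)^p=(\tr\cT)_\pm .
\end{equation}
Indeed, with $b=q^{\pm k}D^\pm e^{\pm Nu}$ and $b'=q^{\mp k}F^\pm e^{\pm Nu}$,
the outer terms of $\Lambda$ and $\delta$ are $b+b'$ and $b(u)b'(u-\eta)$. The
operator $b+b'-bS^{-1}-b'S$ kills constants. So \eqref{cyc}, applied to these
outer terms, shows that the outer term of $\Phi_\Lambda$ is $\bar b+\bar b'$.

\begin{Proposition}\label{prop}
A function $\Lambda\in\cW_k$ is an eigenvalue of $t(u)$ on $\cH^{(k)}$ if and
only if
\begin{equation}\label{trunc}
\Phi_\Lambda=\tr\cT .
\end{equation}
\end{Proposition}

Equation \eqref{trunc} is the truncation identity. Splitting the sum
\eqref{Phi} according to whether $-\frac{p-1}2\in I$ gives
$\Phi_\Lambda(u)=\Lambda^{(p/2)}(u)-\delta(u-\frac{p-1}2\eta)\Lambda^{(p/2-1)}(u)$,
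where the $\Lambda^{(j)}$ are the tridiagonal determinants of \cite{Xu}.

\begin{proof}[Proof of necessity]
Let $\Psi$ be an eigenvector with eigenvalue $\Lambda$. Fix $u$ with
$\bar\delta(u)\ne0$, and choose $\mu\ne0$ such that
\[
\Phi_\Lambda(u)=\mu^p+\mu^{-p}\bar\delta(u).
\]
It suffices to show that $\mu^p$ is an eigenvalue of $\cT(u)$. Then \eqref{det}
gives \eqref{trunc} at $u$, and continuity gives it everywhere.

Write $\delta^+(v)=\delta(v+\eta)$. By \eqref{cyc}, the operator
$\Lambda-\mu S^{-1}-\mu^{-1}\delta^+S$ kills a nonzero scalar function $\chi$
on the string through $u$. Hence $\psi=(S^{-1}\chi)\Psi\ne0$ is killed by
\[
K=\mu^2-\mu\,tS+\delta^+S^2 .
\]
Let $r_{ij}$ be the entries of the $2\times2$ matrix $\mu-TS$. By
Lemma~\ref{lem}, the operators
\[
R_1=xr_{11}+yr_{12}=\mu x-x',\qquad R_2=xr_{21}+yr_{22}=\mu y-y'
\]
commute. In particular $[r_{12},r_{22}]=0$. Also
$r_{11}r_{22}-r_{21}r_{12}=K$ by \eqref{qdet}. Thus
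$R_1r_{22}-R_2r_{12}=xK$, and so
\begin{equation}\label{glue}
R_1r_{22}\psi=R_2r_{12}\psi .
\end{equation}

Suppose that $\mu^p$ is not an eigenvalue of $\cT(u)$. By Lemma~\ref{lem}, at
every $(x,y)\ne(0,0)$ one of the scalars $(\mu x)^p-(x')^p$ and
$(\mu y)^p-(y')^p$ is nonzero. So at least one of $R_1,R_2$ is invertible there.
By \eqref{glue}, the two formulas
\[
w(x,y)=R_1^{-1}r_{12}\psi,\qquad w(x,y)=R_2^{-1}r_{22}\psi
\]
agree where both apply. They define a holomorphic function on
$\Cb^2\setminus\{0\}$ that is homogeneous of degree $-1$. Then $w(x,1)$ is
entire, and $w(x,1)=x^{-1}w(1,1/x)\to0$ as $x\to\infty$. By Liouville's theorem
it is zero. But either formula gives $w(0,1)=\psi\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of sufficiency]
For $N=1$ the space $\cW_k$ is a point and there is nothing to prove, so let
$N\ge2$. By \eqref{outer} and periodicity, \eqref{trunc} is a system of $N-1$
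polynomial equations in the $N-1$ inner coefficients of $\Lambda$. The parts of
top degree $p$ are the coefficients of $\overline{\Lambda^\circ}$, where
$\Lambda^\circ$ is $\Lambda$ without its outer terms. They vanish together only
if $\Lambda^\circ=0$. By B\'ezout's theorem, there are at most $p^{N-1}$
solutions.

Let $\rho_n$ be the $n$-th prime number. At the point of $\cP$ with $d_n^+=1$,
$d_n^-=\rho_n$ and all other parameters zero (so $F^+=0$ here),
\[
t(u)=\prod_n(e^uX_n+\rho_ne^{-u}X_n^{-1}).
\]
The $p^N$ diagonal entries have different sets of zeros, so some $t(u_0)$ has
simple spectrum. The discriminant of the characteristic polynomial of $t(u_0)$
is therefore not identically zero on the irreducible variety $\cP$. Hence
$t(u_0)$ has simple spectrum, and $D^+F^+\ne0$, on a Zariski open set
$\cP^\circ$ that is dense in the usual topology. On $\cP^\circ$, commutativity
gives $p^{N-1}$ distinct eigenvalues $\Lambda$ on $\cH^{(k)}$. They solve
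\eqref{trunc}, so they are all of its solutions.

Any other point is a limit of points of $\cP^\circ$. An isolated zero of a
holomorphic map $\Cb^{N-1}\to\Cb^{N-1}$ has positive local degree, so it persists
under small perturbations \cite[Ch.~5]{GH}. Thus every solution $\Lambda$ is a
limit of eigenvalues at points of $\cP^\circ$. A subsequence of their unit
eigenvectors converges to an eigenvector in $\cH^{(k)}$ with eigenvalue
$\Lambda$.
\end{proof}

\subsection{$T$--$Q$ relation}

\subsubsection{Generic case}

For $\phi\in\Cb$ put
\[
\cF=\tr\cT-e^{p\phi}\bar a-e^{-p\phi}\bar d ,
\]
an $\eta$-periodic element of $E_{pN}$. The $T$--$Q$ relation of \cite{Xu} is
\begin{equation}\label{TQ}
\Lambda(u)=e^{\phi}a(u)\frac{Q(u-\eta)}{Q(u)}
+e^{-\phi}d(u)\frac{Q(u+\eta)}{Q(u)}+2^{(1-p)N}c\,\frac{\cF(u)}{Q(u)},
\end{equation}
with $Q(u)=\prod_{j=1}^{(p-1)N}\sinh(u-\lambda_j)$. Its Bethe Ansatz equations
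(BAEs), for the unknowns $c$ and $\lambda_j$, are
\begin{gather}
e^{\phi}a(\lambda_j)Q(\lambda_j-\eta)+e^{-\phi}d(\lambda_j)Q(\lambda_j+\eta)
+2^{(1-p)N}c\,\cF(\lambda_j)=0,\label{B1}\\
q^{\pm k}D^\pm+q^{\mp k}F^\pm-e^{\phi\pm N\eta}a_\pm-e^{-\phi\mp N\eta}d_\pm
=c\,e^{\pm\sum_j\lambda_j}\cF_\pm .\label{B2}
\end{gather}
Equations \eqref{B1} remove the poles of \eqref{TQ}; as usual, they are read
with multiplicity if roots coincide modulo $i\pi$. Equations \eqref{B2} fix the
two outer coefficients. So the BAEs say exactly that the function \eqref{TQ}
lies in $\cW_k$. We identify solutions that differ by reordering the roots or by
$(\lambda_j,c)\to(\lambda_j+i\pi,-c)$.

\begin{Theorem}\label{thm}
Let $k\in\Zb_p$. As in \cite{Xu}, choose $\phi$ so that $\cF$ has full degree,
that is, $\cF_+\cF_-\ne0$.
\begin{enumerate}
\item[(a)] A solution of the BAEs gives, by \eqref{TQ}, an eigenvalue of $t(u)$
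on $\cH^{(k)}$, provided that $Q$ and $\cF$ do not both vanish on an entire
string.
\item[(b)] Every eigenvalue on $\cH^{(k)}$ arises from exactly one solution of
the BAEs.
\item[(c)] For generic parameters and generic $\phi$, every solution has
distinct roots and satisfies the proviso in (a). The solutions are then in
bijection with the eigenvalues on $\cH^{(k)}$, and there are $p^{N-1}$ of them.
\end{enumerate}
\end{Theorem}

Here \emph{generic} means outside a proper algebraic subset in the parameters
and $\kappa e^\phi$. The argument of \cite{Xu} assumes that the zeros of $\cF$
are simple and divides by the value of $Q$ at each of them. The proviso in (a) is
weaker than these requirements, and (c) removes it for generic parameters. The
proof is in Appendix~A.

\subsubsection{Degenerate case}

The paper \cite{Xu} also considers constraints on the parameters chosen so that,
for suitable $\phi$ and an integer $M\ge0$,
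\begin{equation}\label{deg}
\cF=0,\qquad
q^{\pm k}D^\pm+q^{\mp k}F^\pm=e^{\phi\mp M\eta}a_\pm+e^{-\phi\pm M\eta}d_\pm .
\end{equation}

\begin{Proposition}\label{degen}
Assume \eqref{deg}, and let $Q(u)=\prod_{j=1}^M\sinh(u-\lambda_j)$ satisfy
\eqref{B1} with $\cF=0$. Then the conventional $T$--$Q$ relation, namely
\eqref{TQ} without its last term, gives an eigenvalue on $\cH^{(k)}$.
\end{Proposition}

The proof is in Appendix~B.

\section{Conclusions}

The truncation identity says that $\cF$ is the determinant of the operator
$\Lambda-e^\phi aS^{-1}-e^{-\phi}dS$ on a string. The inhomogeneous $T$--$Q$
relation is Cramer's rule for this operator, which explains both the
inhomogeneous term and the degree $(p-1)N$ of $Q$. At special parameters a Bethe
solution might violate the proviso of Theorem~\ref{thm}(a). In that case
Proposition~\ref{prop} still decides whether it gives an eigenvalue. The proof
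gives no formula for the eigenvectors, for which we refer to \cite{GIPS,GN}.

\section*{Appendix A: Proof of the $T$--$Q$ relation}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

For $\Lambda\in\cW_k$ put $H=\Lambda-e^\phi aS^{-1}-e^{-\phi}dS$. Then
\eqref{TQ} reads $HQ=\gamma\cF$, with $\gamma=2^{(1-p)N}c$. Let $H(u)$ be the
matrix of $H$ on the points $u+m\eta$, $m\in\Zb_p$, and let
$\Delta(u)=\det H(u)$. By \eqref{cyc},
\[
\Delta-\cF=\Phi_\Lambda-\tr\cT .
\]
So $\Delta$ is $\eta$-periodic and $\Delta_\pm=\cF_\pm$ by \eqref{outer}. By
Proposition~\ref{prop}, $\Lambda$ is an eigenvalue on $\cH^{(k)}$ exactly when
$\Delta=\cF$.

Let $P\in E_{(p-1)N}$ be the determinant of $H(u)$ with column $0$ replaced by
the all-ones vector $\mathbf 1$. Shifting $u$ by $\eta$ permutes rows and columns
cyclically, so the $m$-th entry of $\operatorname{adj}H(u)\,\mathbf 1$ is
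$P(u+m\eta)$. Since $\cF$ is constant on strings, Cramer's rule gives
\begin{equation}\label{cramer}
HP=\Delta,\qquad\text{and}\qquad
HQ=\gamma\cF\ \Longrightarrow\ \Delta\,Q=\gamma\,\cF P .
\end{equation}

\begin{proof}[Proof of (a)]
Let $z$ be a zero of $\cF$, and choose $m$ with $Q(z+m\eta)\ne0$. By
\eqref{cramer}, $\Delta/\cF$ is regular at $z+m\eta$, and hence at $z$ by
periodicity. So $\Delta/\cF$ is entire. It is a rational function of $e^{2u}$
that tends to $1$ as $\operatorname{Re}u\to\pm\infty$. Therefore $\Delta=\cF$.
\end{proof}

\begin{proof}[Proof of (b)]
If $\Lambda$ is an eigenvalue, then $HP=\cF$. The outer coefficients of $HP$ are
multiples of $P_\pm$, so $P_\pm\ne0$. Hence some multiple $Q=\gamma P$ is a
product of $(p-1)N$ factors $\sinh(u-\lambda_j)$. It satisfies \eqref{TQ}, and
the BAEs hold because $\Lambda\in\cW_k$. By \eqref{cramer}, every solution giving
$\Lambda$ has $Q=\gamma P$, which proves uniqueness.
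\end{proof}

\begin{proof}[Proof of (c)]
The functions $e^\phi a$, $e^{-\phi}d$ and $\cF$ depend regularly on the
parameters and on $\kappa e^\phi\in\Cb^\times$, and these data form an
irreducible variety. Call a point of it \emph{bad} if, for some solution of the
BAEs, $Q$ has a repeated zero or vanishes on an entire string. The bad set is
constructible by Chevalley's theorem. So either it lies in a proper algebraic
subset, or it is dense in the usual topology \cite[Ch.~2]{Mum}. Suppose that it
is dense.

Consider the points with $\phi=0$ and
\[
d_n^+=1,\quad d_n^-=\rho_n,\quad f_n^\pm=\epsilon^2,\quad
g_n^+=\rho_n\epsilon,\quad g_n^-=h_n^\pm=\epsilon ,
\]
where $\rho_n$ is again the $n$-th prime. Approximating them by bad points and
letting $\epsilon\to0$, we get a sequence of bad solutions along which
\[
e^\phi a\to0,\quad e^{-\phi}d\to0,\quad
\cF\to\cF_0=\prod_n(e^{pu}+\rho_n^pe^{-pu}),\quad
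\Lambda_+\to q^k,\quad \Lambda_-\to q^{-k}\prod_n\rho_n .
\]
Rescale $(Q,\gamma)$ so that $Q$ has norm $1$. Then
$\Lambda Q=\gamma\cF+o(1)$. The coefficient of $e^{pNu}$ shows that $\gamma$ is
bounded. So $\Lambda Q$ is bounded, and hence so is $\Lambda$. A subsequence
converges to a factorization $\Lambda_0Q_0=\gamma_0\cF_0$ with
$\Lambda_0,Q_0\ne0$.

In the variable $e^{2u}$, the zeros of $\cF_0$ are simple and form $N$ strings,
one on each circle of radius $\rho_n$. The factor $\Lambda_0$ takes $N$ of them,
and its outer coefficients show that the product of their moduli is
$\rho_1\cdots\rho_N$. By unique factorization into primes, it takes exactly one
from each string. Thus $Q_0$ has $(p-1)N$ simple zeros, and they contain no
entire string. The same holds for every $Q$ near $Q_0$, a contradiction.

So a generic point is not bad. It also has parameters in $\cP^\circ$, and it has
$\cF_+\cF_-\ne0$, since this holds for the points above when $\epsilon$ is small.
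Parts (a) and (b) now give (c).
\end{proof}

\section*{Appendix B: Proof of the degenerate case}

The equations \eqref{B1} remove the poles of $\Lambda$, and \eqref{deg} gives its
outer coefficients, so $\Lambda\in\cW_k$. Since $HQ=0$ and $Q\ne0$, the matrix
$H(u)$ is singular for generic $u$. Hence $\Delta=0=\cF$, which is
\eqref{trunc}, and Proposition~\ref{prop} applies.\qed

\begin{thebibliography}{99}

\bibitem{BS} V.\,V. Bazhanov and Yu.\,G. Stroganov,
{\it J. Stat. Phys.} {\bf 59} (1990) 799.

\bibitem{BBP} R.\,J. Baxter, V.\,V. Bazhanov and J.\,H.\,H. Perk,
{\it Int. J. Mod. Phys.} {\bf B 4} (1990) 803.

\bibitem{Bax} R.\,J. Baxter, {\it J. Stat. Phys.} {\bf 117} (2004) 1.

\bibitem{Tar} V.\,O. Tarasov,
{\it Int. J. Mod. Phys.} {\bf A 7}, Suppl.~1B (1992) 963.

\bibitem{Xu} X. Xu, J. Cao, S. Cui, W.-L. Yang, K. Shi and Y. Wang,
{\it Off-diagonal Bethe Ansatz solution of the $\tau_2$-model},
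arXiv:1507.03367.

\bibitem{GIPS} G. von Gehlen, N. Iorgov, S. Pakuliak and V. Shadura,
{\it J. Phys.} {\bf A 39} (2006) 7257.

\bibitem{GN} N. Grosjean and G. Niccoli, {\it The $\tau_2$-model and the chiral
Potts model revisited: completeness of Bethe equations from Sklyanin's SOV
method}, arXiv:1205.4614.

\bibitem{MNP} J.\,M. Maillet, G. Niccoli and B. Pezelier, {\it Transfer matrix
spectrum for cyclic representations of the 6-vertex reflection algebra I},
arXiv:1607.02983.

\bibitem{LLB} Y. Li, D.\,C. Liu and M.\,T. Batchelor, {\it Exact
matching-polynomial solution of the periodic Baxter--Fendley $Z_N$ clock chain},
arXiv:2608.18633.

\bibitem{Nic} G. Niccoli, {\it Reconstruction of Baxter $Q$-operator from
Sklyanin SOV for cyclic representations of integrable quantum models},
arXiv:1001.0035.

\bibitem{CT} A. Chervov and D. Talalaev, {\it Quantum spectral curves, quantum
integrable systems and the geometric Langlands correspondence},
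arXiv:hep-th/0604128.

\bibitem{CF} A. Chervov and G. Falqui, {\it J. Phys.} {\bf A 41} (2008) 194006.

\bibitem{IKTY} R. Inoue, A. Kuniba, Y. Terashima and J. Yagi, {\it Quantized
six-vertex model at roots of unity: Frobenius property and free-parafermion
spectra}, arXiv:2609.27740.

\bibitem{GH} P. Griffiths and J. Harris,
{\it Principles of Algebraic Geometry}, Wiley, 1978.

\bibitem{Mum} D. Mumford,
{\it Algebraic Geometry I: Complex Projective Varieties}, Springer, 1976.

\end{thebibliography}
\end{document}
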